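\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Mct}{\mathcal M^{\mathsf{ct}}}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\RH}{R\hspace{-0.5pt}H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathsf A}
\newcommand{\Jac}{\mathcal J}
\newcommand{\V}{\mathbb V}

\title{Betti numbers of tautological rings of curves of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 2$, the tautological ring of $\Mct_{g,n}$, in Chow or in cohomology, has asymmetric Betti numbers for all but at most $50$ values of $n$. In cohomology the mean degree lies above the middle as soon as $n/g$ exceeds an absolute constant. We also find the size of the failure of Poincar\'e duality: for all $g\geq2$ and $2g+n\geq 12$, the logarithm of the ratio between the dimension of the ring and the rank of its pairing has order exactly $g^2/(g+n)$. So the pairing is almost perfect if and only if $g=o(\sqrt n)$. In cohomology we compute the limiting ratio at this threshold. The proofs rest on an extension to all genera of Keel's recursion for the Betti numbers of $\MM_{0,n}$.
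\end{abstract}

\maketitle

\section{Introduction}

Let $\Mct_{g,n}$ be the moduli space of stable $n$-pointed genus $g$ curves whose dual graph is a tree. Its \emph{tautological ring} $R^\bullet(\Mct_{g,n})$ is the subring of the Chow ring spanned by \emph{decorated trees}, that is, by pushforwards of monomials in $\psi$- and $\kappa$-classes along gluing maps. We write $\RH^\bullet(\Mct_{g,n})$ for its image in cohomology. Both rings vanish above degree $d=2g-3+n$, and integration against $\lambda_g$ identifies their degree $d$ parts with $\Q$ \cite{GV,FP}. Dividing either ring by the kernel of the resulting pairing gives the \emph{Gorenstein quotient} $G^\bullet(\Mct_{g,n})$. The perfect pairing conjecture of Faber and Pandharipande predicted that the surjections
$$R^\bullet(\Mct_{g,n})\longrightarrow \RH^\bullet(\Mct_{g,n})\longrightarrow G^\bullet(\Mct_{g,n})$$
are isomorphisms.

This holds in genus zero \cite{Keel} and genus one \cite{Tav}. The first counterexamples are due to \cite{Pet}, where it is shown that the Betti numbers of $\RH^\bullet(\Mct_{2,n})$ are symmetric about the middle degree only for $n\leq 7$. Petersen also asked whether tautological rings are always larger above the middle than below it. Recently \cite[Theorems 1 and 2]{CLS} proved that for $g\geq 2$ the pairing is degenerate, already in cohomology, whenever $2g+n\geq 12$, and that it is perfect when $2g+n\leq 11$ and $(g,n)\neq(2,7)$. They treat the cases $2g+n=12$ individually and transport classes in the kernel to larger spaces. Geometric constructions of such classes are given in \cite{Ten}. These arguments do not compare Betti numbers in general, since the kernel occurs on both sides of the middle degree. Nor do they say how much of the ring lies in the kernel.

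Our first result extends Petersen's asymmetry theorem to every genus, with a uniform bound on the number of exceptions. \emph{For each $g\geq 2$, each of the rings $R^\bullet(\Mct_{g,n})$ and $\RH^\bullet(\Mct_{g,n})$ has symmetric Betti numbers for at most $50$ values of $n$} (Theorem \ref{asym}). In cohomology there are no exceptions once $n/g$ exceeds an absolute constant, and the mean degree is then larger than $d/2$, as Petersen's question suggests (Theorem \ref{limit}).

Our second result determines the size of the failure of duality for all these spaces at once. \emph{There are absolute constants $c,C>0$ such that}
$$c\,\frac{g^2}{g+n}\;\leq\;\log\frac{\dim \RH^\bullet(\Mct_{g,n})}{\dim G^\bullet(\Mct_{g,n})}\;\leq\;\log\frac{\dim R^\bullet(\Mct_{g,n})}{\dim G^\bullet(\Mct_{g,n})}\;\leq\; C\,\frac{g^2}{g+n}$$
\emph{whenever $g\geq2$ and $2g+n\geq 12$} (Theorem \ref{size}). Thus the kernel is a negligible part of the ring precisely when $g^2/n\to0$, and is almost all of it precisely when $g^2/(n+1)\to\infty$. If $g^2/n\to\tau\in(0,\infty)$ and $n\to\infty$, then it makes up a fraction $1-e^{-\gamma\tau}+o(1)$ of $\RH^\bullet$, for an explicit constant $\gamma\approx 4.95\cdot 10^{-4}$.

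The main tool is a decomposition of the tautological ring of the universal curve (Proposition \ref{keel}). It leads to a closed formula for the Betti numbers in terms of tautological groups of $\Mct_{g,1}$ with symplectic coefficients. In genus zero the decomposition gives the recursion of \cite{Keel}. The use of symplectic coefficients follows \cite{Pet} and, in the Chow ring over the locus of smooth curves, \cite{PTY}. The groups with coefficients are mostly unknown, but coarse bounds together with Petersen's results in genus two are enough for Sections \ref{secasym} and \ref{secmany}. For earlier asymptotic results on the cohomology of $\MM_{g,n}$ with $g$ fixed, see \cite{Rea,CK}. Section \ref{seclarge} treats $n=O(g)$ by a different argument, modelled on the pattern theorems of \cite{Kes,Mad}. It is the only section that depends on the computer-assisted results of \cite{CLS}.

One would like to show that for $g\geq 2$ the Betti numbers are symmetric exactly when $2g+n\leq 11$. We do not prove this. When $n/g$ is small we bound the number of exceptions without locating them, and in particular we do not decide the question for $\Mct_g$.

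\subsection{Conventions}
We work over $\mathbf C$, with rational coefficients, and grade $\RH^\bullet$ by complex codimension. The letter $\A$ stands for any of $R$, $\RH$, $G$. On a product of moduli spaces, $\A$ is spanned by external products. It is the tensor product of the factors for $\RH$ and $G$, and a quotient of the tensor product for $R$.

A \emph{standard operation} is a map between Chow groups of such products, built by sums and compositions from multiplication by tautological classes, relabelling, and pullback and pushforward along gluing and forgetful maps. Standard operations preserve $R$ \cite[Appendix A]{GP} and act on $\RH$. They also act on $G$, since each has a standard adjoint for the $\lambda_g$-pairing.

We write $\preceq$ for coefficientwise inequality of power series.

\section{Tautological classes with coefficients}

\subsection{The Chow groups of the universal curve}

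For a finite set $N$, put $X_{g,N}=\Mct_{g,N\sqcup\{0\}}$ and call the marking $0$ the \emph{root}. Thus $X_{g,n}=\Mct_{g,n+1}$, and we write $X_g=\Mct_{g,1}$. Let $X=X_{g,N}$, let $\pi\colon \mathcal C=X_{g,N\sqcup\{*\}}\to X$ be the universal curve, and let $\sigma$ be the root section. Put
$$\Delta=\coprod X_{g',N'\sqcup\{\bullet\}}\times X_{g'',N''},\qquad E=\coprod X_{g',N'\sqcup\{\bullet\}}\times X_{g'',N''\sqcup\{*\}},$$
both unions being indexed by the boundary divisors of $X$. There is a forgetful map $\rho\colon E\to\Delta$, and a map $\nu\colon E\to\mathcal C$ which glues $\bullet$ to the root of the second factor.

Let $\Jac\to X$ be the Jacobian, and let $\theta\in\CH^1(\Jac)$ be the symmetric theta class trivialized along the zero section. The Poincar\'e class
$$\ell(v,w)=\theta(v-w)-\theta(v)-\theta(w)\in\CH^1(\Jac\times_X\Jac)$$
is symmetric and additive in each variable. Here a class $\beta$ on $\Jac$ is \emph{additive} if $\beta(v+w)=\beta(v)+\beta(w)$. For $c\in\mathcal C$, the class $\ell([c-0],w)$ has degree zero in the variable $c$ on every component of every fiber. Hain's formula (see \cite{GZ} for the Chow ring) says that for markings $a,b$, the class $2\theta([a-b])$ equals $\psi_a+\psi_b$ minus the sum of the boundary divisors separating $a$ from $b$. Hence
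\begin{equation}\label{hain}
\ell_{ab}:=\ell([a-0],[b-0])=-\psi_0+\sum\delta_{ab|0},
\end{equation}
where the sum is over boundary divisors separating both $a$ and $b$ from the root.

Define maps $\iota\colon\CH(\Jac)_{\rm add}\to\CH(\mathcal C)$ and $\varpi\colon \CH(\mathcal C)\to\CH(\Jac)_{\rm add}$ by
$$(\iota\beta)(c)=\beta([c-0]),\qquad(\varpi\alpha)(w)=\int_c\alpha(c)\,\ell([c-0],w),$$
the integral denoting pushforward. Both preserve codimension.

\begin{lem}\label{curve}
The map
$$\CH(X)^{\oplus2}\oplus\CH(\Jac)_{\rm add}\oplus\CH(\Delta)\to\CH(\mathcal C),\quad (a,b,\beta,\zeta)\mapsto \pi^*a+\sigma_*b+\iota\beta+\nu_*\rho^*\zeta$$
is an isomorphism, with inverse $\alpha\mapsto(\sigma^*\alpha+\psi_0\pi_*\alpha,\ \pi_*\alpha,\ \varpi\alpha,\ -\rho_*\nu^*\alpha)$. The same holds after any smooth base change of $X$.
\end{lem}

\begin{proof}
The operator $\iota\varpi$ is given by the correspondence $\ell_{ab}$ on $X_{g,N\sqcup\{a,b\}}$. We compute it from \eqref{hain}. The divisor where $a,b$ are alone on a rational tail acts as the identity. The divisors which remain boundary divisors after forgetting $a,b$ act together as $\nu_*\rho^*\rho_*\nu^*$. The class $\psi_0$ is its pullback from $X$ plus the three divisors with a rational tail marked by $\{0,a\}$, $\{0,b\}$ or $\{0,a,b\}$. A divisor with a rational tail carrying $a$, $b$ and one further marking acts as zero, since both projections to $\mathcal C$ contract its factor $\MM_{0,4}$. Therefore
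$$\iota\varpi\alpha=\alpha+\nu_*\rho^*\rho_*\nu^*\alpha-\pi^*(\psi_0\pi_*\alpha)-\sigma_*\pi_*\alpha-\pi^*\sigma^*\alpha.$$

It remains to show that the first map is injective. Additive classes vanish when $g=0$. Let $g\geq1$ and let $\beta$ be additive. Translating the variable gives
$$\int_w\beta(w)\theta(w-v)^g=\int_w\beta(w)\theta(w)^g+g!\,\beta(v).$$
The part of this identity which scales linearly under multiplication of $v$ by integers reads
$$(g-1)!\,\beta(v)=\int_w\beta(w)\theta(w)^{g-1}\ell(v,w).$$
So $\iota\beta$ is killed by $\pi_*$, $\sigma^*$ and $\rho_*\nu^*$. Moreover $\iota$ is injective. Indeed, the sum of $g$ Abel--Jacobi maps is proper, surjective and generically finite onto $\Jac$, and it pulls $\beta$ back to a sum of pullbacks of $\iota\beta$.

Finally, $\rho_*\nu^*\nu_*\rho^*=-1$. This is because the normal bundle of $\nu$ has degree $-1$ on the fibers of $\rho$, while distinct branches of $\nu$ meet transversally along unions of fibers of $\rho$. If $(a,b,\beta,\zeta)$ maps to zero, then applying $\pi_*$, $\sigma^*$ and $\rho_*\nu^*$ in turn gives $b=a=\zeta=0$, and then $\beta=0$. All these arguments are compatible with smooth base change.
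\end{proof}

\subsection{A recursion for the Betti numbers}

For a finite set $I$, let $\CH(X_{g,N};I)$ be the group of classes on the fibered power $\Jac^I$ which are additive in each variable. Applying Lemma \ref{curve} once for each element of $I$ gives maps
$$\CH(X_{g,N};I)\xrightarrow{\ \iota\ }\CH(X_{g,N\sqcup I})\xrightarrow{\ \varpi\ }\CH(X_{g,N};I),\qquad\varpi\iota=1.$$
The idempotent $\iota\varpi$ is given by the correspondence $\prod_{i\in I}\ell_{ii'}$ on $X_{g,N\sqcup I\sqcup I'}$, where $I'$ is a second copy of $I$. By \eqref{hain} it is a standard operation. We define $\A(X_{g,N};I)$ to be its image in $\A(X_{g,N\sqcup I})$, and we make the same definitions for products of pairs $(X_{g,N};I)$.

The \emph{codegree} of a class in $\A^k(X_{g,N};I)$ is $2g-2+|N|+|I|-k$. Codegrees add under external products. Since $\iota\varpi$ is self-adjoint, the parts of $G(X_{g,N};I)$ of degree $k$ and of codegree $k$ are dual.

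\begin{prop}\label{keel}
There is an isomorphism
\begin{align*}
\A^k(X_{g,N\sqcup\{*\}};I)\cong{}& \A^k(X_{g,N};I)\oplus \A^{k-1}(X_{g,N};I)\oplus \A^k(X_{g,N};I\sqcup\{*\})\\
&\oplus\bigoplus \A^{k-1}\big((X_{g',N'\sqcup\{\bullet\}};I')\times(X_{g'',N''};I'')\big),
\end{align*}
where the last sum is over boundary divisors of $X_{g,N}$ and decompositions $I=I'\sqcup I''$. It persists after taking the product of every term with further pairs. The same formula holds with codegree in place of degree.
\end{prop}

\begin{proof}
Apply Lemma \ref{curve} after base change to $\Jac^I$, times any further factors, and take classes which are additive in each variable. Over a component of $\Delta$ the Jacobian is a product $\Jac'\times\Jac''$, and an additive class is uniquely a sum of additive classes on the two factors. This gives the isomorphism for $\CH$.

We must check that for each component $F$ of this isomorphism or its inverse, $\iota F\varpi$ is a standard operation. This property is preserved by composition, as $\varpi\iota=1$, and it is clear for the maps $\iota$ and $\varpi$ of Lemma \ref{curve}. If $f$ is a forgetful map, and $\tilde f$ is the same map with additional markings $I$, then $\iota f^*=\tilde f^*\iota$ and $f_*\varpi=\varpi\tilde f_*$.

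Now let $\xi$ be a gluing map, such as $\sigma$ or a component of $\nu$. Fix $I=I'\sqcup I''$ and consider the corresponding components of $\xi^*$ and $\xi_*$. Add the markings $I'$ and $I''$ to the two factors. For $Z\subset I''$, let $\xi_Z$ be the map which forgets $Z$ and then joins the two curves by a fixed chain of three-pointed rational curves carrying the markings $Z$. For $i\in I''$, the pullback of $[i-0]$ along $\xi_Z$ is the section $([\bullet-0],[i-0])$ of $\Jac'\times \Jac''$ if $i\notin Z$, and is $([\bullet-0],0)$ if $i\in Z$. By additivity,
$$\iota\,\xi^*=\sum_Z(-1)^{|Z|}\xi_Z^*\,\iota,\qquad \xi_*\varpi=\sum_Z(-1)^{|Z|}\varpi\,\xi_{Z*}.$$
This proves the claim. Passing to codegree only interchanges the first two summands.
\end{proof}

Write $(X_h;j)$ for $(X_h;I)$ with $|I|=j$. Repeated use of Proposition \ref{keel} decomposes $\A(X_{g,n};j)$ into shifted copies of groups
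$$\A(\mu):=\A\Big(\prod_i(X_{h_i};j_i)\Big),\qquad h_i\geq1,$$
which we index by monomials $\mu=\prod_i J_{h_i,j_i}$ in indeterminates $J_{h,j}$. Recording a shift by a power of $q$, we get polynomials $a_{g,n,j}\in\mathbf Z[q,J_{h,j}]$ with nonnegative coefficients. \emph{The Poincar\'e polynomial of $\A(X_{g,n};j)$ is obtained from $a_{g,n,j}$ by replacing each $\mu$ with the Poincar\'e polynomial of $\A(\mu)$}, for either of the two gradings. Put
$$J(t)=\sum_{h\geq1,\,j\geq0}J_{h,j}\,x^h\frac{t^j}{j!},\qquad H(t)=e^t(1+J(t)),\qquad u(z,y)=\sum a_{g,n,j}\,x^g\frac{z^ny^j}{n!\,j!}.$$

\begin{prop}\label{formula}
We have $1+z+u(z,0)=H(t)$, where $t$ is determined by
\begin{equation}\label{zt}
z=(1+q)\frac{e^{qt}-1}{q}-q\,(1+J(t))\,\frac{e^t-e^{qt}}{1-q}.
\end{equation}
\end{prop}

\begin{proof}
The recursion says that
$$(1-qu)u_z-u_y=z+(1+q)u,\qquad u(0,y)=J(y),$$
the term $z$ accounting for the point $X_{0,2}$. The characteristics are given by $\dot z=1-qu$, $\dot y=-1$, $\dot u=z+(1+q)u$. Along the one starting at $(z,y)=(0,y_0)$ we have $1+z+u=e^t(1+J(y_0))$. Solving for $z$ gives \eqref{zt} with $J(y_0)$ in place of $J(t)$, and $y=0$ is reached at $t=y_0$.
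\end{proof}

\subsection{The initial data}

Let $\varphi(r)=\lfloor (r+1)^2/2\rfloor$. Its values for $r=0,\ldots,5$ are $0,2,4,8,12,18$. It is convex, hence superadditive, and $\varphi(r)\geq 2r$.

\begin{lem}\label{bounds}
Let $g\geq 1$.
\begin{enumerate}[\normalfont(i)]
\item $R^r(X_g;j)=0$ if $j>2r$. The group $R^r(X_g;2r)$ maps isomorphically to $G^r(X_g;2r)$, and is isomorphic to the space of $\mathrm{Sp}(2g)$-invariants in $(\Q^{2g})^{\otimes 2r}$.
\item $R(X_g;j)$ vanishes in codegree $r$ if $j>\varphi(r)$.
\item For every $t>0$ there is a $C$ such that $\sum_j\dim R(X_g;j)\,t^j/j!\leq C^g$ for all $g$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $R(X_g;I)\cong\varpi R(X_{g,I})$, so we study the images of decorated trees under $\varpi$.

(i) Suppose that a marking $i\in I$ carries no $\psi$-class and that its vertex is not trivalent of genus zero. The monomial at this vertex differs from a pullback along the map forgetting $i$ by boundary terms and by terms with fewer $\kappa$-factors. The pullback is killed by $\varpi$, because $\ell$ has degree zero on every component. By induction we may therefore assume that each marking either carries a $\psi$-class or lies on a trivalent rational vertex.

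Such a vertex, if it does not carry the root, has at most two markings; charge them to its edge towards the root. If it carries the root it has at most one marking; charge this to the corresponding edge of a vertex of positive genus. So $j$ is at most the degree of the monomial plus twice the number of edges, and $j\leq 2r$. Equality forces an undecorated genus $g$ root vertex with $r$ two-pointed rational tails. Since $\varpi\iota=1$, its image is the product $\prod\ell(w_a,w_b)$ over a perfect matching of $I$.

In the cohomology of a fiber of $\Jac^I$ these products span the symplectic invariants of $(H^1)^{\otimes I}$. By the second fundamental theorem of invariant theory, their relations there are generated by the polarization of $\theta^{g+1}=0$. This relation holds in the Chow ring, since the eigenvalues of $[2]^*$ on the Chow ring of an abelian scheme of relative dimension $g$ are $2^i$ with $0\leq i\leq 2g$ \cite{DM}. Finally, the Poincar\'e pairing of the $I$th power of a smooth curve is nondegenerate on the invariants. Multiplying by a generator of $R^{2g-2}(X_g)$ shows that they inject into $G$.

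(ii) By \cite[Proposition 2]{FP}, a monomial of degree at least $h\geq 1$ on a vertex of genus $h$ is a tautological pushforward from the boundary. So we may assume that each vertex of genus $h\geq 1$ carries a monomial of degree at most $h-1$. If it has $m$ half-edges pointing away from the root, it contributes at least $h+m-1$ to the codegree.

On the stratum, $\ell([i-0],w_i)$ is a sum of classes $\ell(s_a,w_i)$. Here $a$ is one of these half-edges, and $s_a$ is its Abel--Jacobi image in the Jacobian of its vertex. A product of more than $2h$ such classes with the same $a$ is zero, being a multiple of the polarization of $\ell(s_a,w)^{2h+1}$, which vanishes by the same eigenvalue bound. Hence the image under $\varpi$ is zero unless
$$j\leq\sum_v 2h_vm_v\leq\sum_v\varphi(h_v+m_v-1)\leq\varphi(r),$$
where the sums are over vertices of positive genus.

(iii) Let $T$ be a stable tree and let $\overline T$ be its stabilization after forgetting $I$. The map from the stratum to $X_g$, and the sections $[i-0]$, depend only on the factors at the vertices which survive in $\overline T$. The other factors are of genus zero and integrate to a scalar. So, up to a scalar, the image of a decorated tree is determined by three data:
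\begin{itemize}
\item the tree $\overline T$, which has fewer than $2g$ vertices;
\item the partition of $I$ into sets of markings contracted to the same point, each set being assigned to a vertex, an edge or the root of $\overline T$;
\item a monomial of degree at most $3g+j$ on the surviving vertices, which have at most $4g+j$ half-edges.
\end{itemize}
The first and third data allow at most $C_0^{g+j}$ choices, for an absolute constant $C_0$. The second has exponential generating function $\preceq\exp(4g(e^t-1))$. The sum in question is thus at most $C_0^g\exp(4ge^{C_0t})$.
\end{proof}

Let $m_j$ be the total multiplicity of the representations of $\mathrm{Sp}(4)$ with highest weights $(2a,2a)$, $a\geq 2$, in $(\Q^4)^{\otimes j}$. It vanishes for $j<8$ and for odd $j$, and $m_8=14$.

\begin{prop}\label{lowgenus}
\begin{enumerate}[\normalfont(i)]
\item $R(X_1;j)=G(X_1;j)$ is concentrated in degree $j/2$, and
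$$J_1(t):=\sum_j\dim R(X_1;j)\frac{t^j}{j!}=\sum_{r\geq0}\frac{t^{2r}}{r!\,(r+1)!}.$$
\item The kernel of $\RH(X_2;j)\to G(X_2;j)$ has Poincar\'e polynomial
$$m_j(q^{j/2+1}+q^{j/2+2})+m_{j+1}q^{(j+3)/2}.$$
In particular it is nonzero in codegree $4$ when $j=8$.
\end{enumerate}
\end{prop}

\begin{proof}
In genus one $R=G$ by \cite{Tav}, so (i) follows from duality and Lemma \ref{bounds}(i).

For (ii) let $f\colon\Mct_{2,n}\to\Mct_2$ be the forgetful map. We use \cite[Theorems 2.1, 3.4 and 5.1]{Pet}. These say that $Rf_*\Q$ is a sum of shifts of semisimple local systems $\mathcal A^\bullet$ on $\Mct_2$ and $\mathcal B^\bullet$ on its boundary divisor, and that the tautological cohomology consists of
\begin{itemize}
\item $H^0(\mathcal A^\bullet)$;
\item $H^0(\mathcal B^\bullet)$;
\item one line in $H^2(\Mct_2,\V_{2a,2a})$ for each summand $\V_{2a,2a}$ of $\mathcal A^\bullet$ with $a\neq1$.
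\end{itemize}
These are the successive graded pieces of the perverse Leray filtration. The $\lambda_2$-pairing is $(\alpha,\beta)\mapsto f_*(\alpha\beta)\in H^2(\Mct_2)\cong\Q$, and it respects this filtration. It pairs the first piece with the third, and the second with itself, through the perfect pairings on $\mathcal A^\bullet$ and $\mathcal B^\bullet$ given by Verdier duality. Since the class of the boundary divisor is nonzero, the pairing on the second piece is perfect. So is the pairing between the first piece and the lines with $a=0$. The kernel therefore consists of the lines with $a\geq 2$.

Take $n=j+1$. The idempotent $\iota\varpi$ is a correspondence over $\Mct_2$. Its image in the stalk of $\mathcal A^\bullet$ at a smooth curve $C$ is $H^\bullet(C)\otimes H^1(C)^{\otimes j}$. Counting summands gives the formula.
\end{proof}

\section{Asymmetry of the Betti numbers}\label{secasym}

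We can now prove the first main result. In a fixed degree or codegree the Betti numbers are exponential polynomials in $n$. Most of their coefficients are unknown, but there is one coefficient to which the kernel of the pairing contributes only from above the middle.

\begin{thm}\label{asym}
Let $g\geq2$ and let $\A$ be $R$ or $\RH$. There is a $k\leq 5$ such that
$$\dim\A^k(\Mct_{g,n})\neq\dim \A^{2g-3+n-k}(\Mct_{g,n})$$
for all but at most $50$ values of $n\geq0$.
\end{thm}

\begin{proof}
Let $D_k(n)$ be the dimension of $\A(X_{g,n})$ in codegree $k$ minus its dimension in degree $k$. Define $D_k(\mu)$ in the same way from $\A(\mu)$. By duality for $G$, we may replace $\A$ by $K=\ker(\A\to G)$ in these definitions.

Write \eqref{zt} as $t=z+\Phi(t)$, where
$$\Phi(t)=q(1+J(t))\frac{e^t-e^{qt}}{1-q}+t-(1+q)\frac{e^{qt}-1}{q}$$
is divisible by $q$. Lagrange's expansion gives
$$1+z+u(z,0)=H(z)+\sum_{i\geq1}\frac1{i!}\,\partial_z^{\,i-1}\big(\Phi(z)^iH'(z)\big).$$
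Expand $e^{qz}$ and $1/(1-q)$ in powers of $q$. Apart from the powers of $z$ inside $J$, each term of $\Phi(z)$ is a multiple of $q^se^z$ with $s\geq1$, or of $q^sz^b$ with $b\leq 2s$. So the coefficient of $x^g$ is a linear combination of terms
\begin{equation}\label{terms}
q^sz^be^{mz}\mu,\qquad 1\leq m\leq s+1,\qquad b\leq j(\mu)+2(s+1-m),
\end{equation}
where $\mu=\prod J_{h_i,j_i}$, $\sum h_i=g$ and $j(\mu)=\sum j_i$. Such a term contributes $z^be^{mz}D_{k-s}(\mu)$ to $\sum_nD_k(n)z^n/n!$. By Lemma \ref{bounds} the contribution vanishes unless $j(\mu)\leq\varphi(k-s)$, in which case $b\leq\varphi(k+1-m)$. Hence, for all $n\geq 0$,
$$D_k(n)=\sum_{m=1}^{k+1}P_m(n)\,m^n,\qquad\deg P_m\leq\varphi(k+1-m),$$
with polynomials $P_m$. For $k\leq5$ this expression has at most $1+3+5+9+13+19=50$ coefficients. By Rolle's theorem it has at most $49$ real zeros, unless it vanishes identically. The only space not of the form $X_{g,n}$ is $\Mct_g$. It thus suffices to find $k\leq 5$ with $D_k\neq0$.

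Let $r$ be the least integer such that $K(X_h;b)$ is nonzero in codegree $r$ for some $h\leq g$ and some $b\geq2r$. Fix such $h$ and $b$. By Proposition \ref{lowgenus}(ii) we have $r\leq4$. Put $k=r+1$. We claim that the coefficient of $z^be^{2z}$ is positive.

A term \eqref{terms} with this $b$ and with $m=2$ has $s\geq1$ and $j(\mu)\geq 2(k-s)$. In degree $k-s$, Lemma \ref{bounds}(i) shows that every factor of a nonzero external product has degree $j_i/2$, where $\A=G$. So $K(\mu)$ vanishes in degree $k-s$. If $s\geq2$, the same reasoning applies in codegree $k-s<r$. Indeed, by minimality of $r$, a factor of codegree $r_i\leq j_i/2$ agrees with $G$, and by duality it is zero unless $r_i=j_i/2$.

Thus only terms with $s=1$ contribute, and $D_r(\mu)\geq0$ for these. They are the terms of
$$qe^{2z}(1+J(z))(1+J(z)+J'(z)),$$
so they have positive coefficients. Among them is the one with $\mu=J_{h,b}J_{g-h,0}$, the second factor being omitted if $h=g$. For this $\mu$, take the external product of a nonzero class of codegree $r$ in $K(X_h;b)$ with a class of codegree zero on $X_{g-h}$ whose $\lambda_{g-h}$-integral is $1$. It lies in $K(\mu)$. It is nonzero, since integrating out the second factor against $\lambda_{g-h}$ recovers the first class. Hence $D_r(\mu)>0$, which proves the claim.
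\end{proof}

\section{Many marked points}\label{secmany}

When $n/g$ is large the contribution of genus two dominates the kernel, and we can be much more precise. Put
$$\gamma=\frac{e-2}{e\,J_1(1)^2}\sum_{j\geq 8}\frac{(j+2)\,m_j}{j!}.$$
The first multiplicities are $m_8,m_{10},m_{12},m_{14}=14,\,330,\,5577,\,83655$, and $\gamma\approx4.95\cdot10^{-4}$.

\begin{thm}\label{limit}
Let $g\geq2$. As $n/g\to\infty$, uniformly in $g$:
\begin{enumerate}[\normalfont(i)]
\item $\log\big(\dim\RH^\bullet(\Mct_{g,n})/\dim G^\bullet(\Mct_{g,n})\big)\sim\gamma\, g(g-1)/n$;
\item $\log\big(\dim R^\bullet(\Mct_{g,n})/\dim G^\bullet(\Mct_{g,n})\big)=O(g^2/n)$;
\item the mean degree of a homogeneous basis of $\RH^\bullet(\Mct_{g,n})$ is
$$\frac{2g-3+n}2+(\gamma+o(1))\frac{g(g-1)}{2n}.$$
\end{enumerate}
\end{thm}

Set $q=1$. For a numerical series $J(x,t)$, let $a_J(g,n)$ be the corresponding value of $a_{g,n,0}$. Let $J^\A$ be the series with $J_{h,j}=\dim\A(X_h;j)$. Then
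\begin{equation}\label{compare}
\dim \A(X_{g,n})\leq a_{J^\A}(g,n),\quad\text{with equality for }\A=\RH,\ G.
\end{equation}
By Lemma \ref{bounds}(iii), $J^R$ converges at $(x_0,2)$ for some $x_0>0$. Equation \eqref{zt} becomes $z=t/\Theta$, where
$$\Theta(x,t)=\Big(1-\sum_{i\geq2}\frac{i-1}{(i+1)!}\,t^i-e^tJ(x,t)\Big)^{-1},$$
and Lagrange inversion gives
\begin{equation}\label{lagrange}
a_J(g,n)=(n-1)!\,[x^gt^n]\;tH_t\,\Theta^n\qquad(n\geq1).
\end{equation}

\begin{lem}\label{derivative}
Let $L=x^2L_2(t)+x^3L_3(t)+\cdots$ be a real series which converges absolutely at some point with $x>0$ and $t>1$. As $n/g\to\infty$ with $g\geq 2$, the derivative of $\log a_J(g,n)$ with respect to $J$ in the direction $L$ is
$$\frac{g(g-1)}n\Big(\frac{(e-2)L_2(1)}{e\,J_1(1)^2}+o(1)\Big),$$
uniformly for $J^G\preceq J\preceq J^R$.
\end{lem}

\begin{proof}
All these $J$ begin with $xJ_1(t)$. We have $\Theta(0,t)=t/((2-t)e^t-2)$ and $\Theta(0,1)=1/(e-2)$. So the series $\Theta$, which have nonnegative coefficients, are uniformly bounded on a polydisc containing $(0,1)$ in its interior. The map $(x,t)\mapsto(x\Theta_x/\Theta,\,t\Theta_t/\Theta)$ fixes $(0,1)$. Its Jacobian matrix there is triangular and independent of $J$. The diagonal entries are $\omega=eJ_1(1)/(e-2)$ and the variance $v>0$ of the distribution with generating function $\Theta(0,t)/\Theta(0,1)$. Hence there is a point $(x,t)$ mapping to $(g/n,1)$, with $x\sim g/(\omega n)$ and $t\to1$.

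Normalize the terms of $\Theta(x,t)$ to a probability distribution on $\mathbf Z^2$, with characteristic function $\chi(\alpha,\beta)$. Let $P(i,j)$ be the probability that $n$ independent samples sum to $(g-i,n-j)$. We claim that $P(i,j)=O(P(0,0))$ uniformly in $i,j$, and that for fixed $i,j\geq0$,
\begin{equation}\label{llt}
\frac{P(i,j)}{P(0,0)}=\frac{g(g-1)\cdots(g-i+1)}{g^i}+o(1).
\end{equation}

The probabilities of $(0,0)$, $(0,2)$ and $(0,3)$ are bounded below, and that of $(1,0)$ has order $g/n$. So $|\chi|^n\leq\exp(-c(g\alpha^2+n\beta^2))$ on $[-\pi,\pi]^2$ for some $c>0$. Fourier inversion gives $P(i,j)=O(1/\sqrt{gn})$, and the same bound justifies dominated convergence below. Passing to a subsequence, we may assume that $g$ is constant or tends to infinity. Note that $\log\Theta(x,t)=\log\Theta(0,t)+xM(x,t)$ near $(0,1)$, with $M$ analytic, uniformly bounded, and $M(0,1)=\omega$. If $g$ is constant, Taylor expansion gives
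$$\chi(\alpha,\beta/\sqrt n)^n\,e^{-\mathrm i\beta\sqrt n}\to\exp\big(g(e^{\mathrm i\alpha}-1)-v\beta^2/2\big),$$
so $\sqrt{2\pi vn}\,P(i,j)$ tends to $e^{-g}g^{g-i}/(g-i)!$, read as zero for $i>g$. If $g\to\infty$, it gives
$$\chi(\alpha/\sqrt g,\beta/\sqrt n)^n\,e^{-\mathrm i\alpha\sqrt g-\mathrm i\beta\sqrt n}\to\exp(-\alpha^2/2-v\beta^2/2),$$
the mixed term being $O(\sqrt{g/n})$. Then $2\pi\sqrt{vgn}\,P(i,j)\to1$. This proves the claim.

Let $F=\sum F_{ij}x^it^j$ be uniformly bounded on a polydisc as above, with lowest term $x^iF_i(t)$ in $x$. By the claim,
$$\frac{[x^gt^n]F\Theta^n}{[x^gt^n]\Theta^n}=\sum_{l,j}F_{lj}x^lt^j\frac{P(l,j)}{P(0,0)}=x^i\Big(\frac{g\cdots(g-i+1)}{g^i}F_i(1)+o(1)\Big).$$
The derivative of $tH_t\Theta^n$ in the direction $L$ is $t(e^tL)_t\,\Theta^n+n\,tH_te^tL\Theta\cdot\Theta^n$. The first summand contributes $O(x^2)$ to the logarithmic derivative of \eqref{lagrange}. The second contributes
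$$nx^2\Big(\frac{g-1}g\cdot\frac{e\,L_2(1)}{e-2}+o(1)\Big).$$
Substituting $x\sim g/(\omega n)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Replacing $n$ by $n+1$ does not affect the asymptotics, so we may consider $X_{g,n}$. For (i), integrate Lemma \ref{derivative} along the segment from $J^G$ to $J^{\RH}$. By Proposition \ref{lowgenus}, the difference $L$ is divisible by $x^2$, and
$$L_2(1)=\sum_j\frac{2m_j+m_{j+1}}{j!}=\sum_j\frac{(j+2)m_j}{j!}.$$
For (ii), do the same with $J^R$ and use \eqref{compare}.

For (iii), grade every group by half the difference between degree and codegree. The four types of summand in Proposition \ref{keel} are then shifted by $-\frac12,\frac12,0,0$. Since $q^{-1/2}+q^{1/2}$ has derivative zero at $q=1$, the first moment of $\RH(X_{g,n})$ is the derivative of $a_J(g,n)$ at $J^{\RH}$ in the direction of the series $L'$ of first moments of the groups $\RH(X_h;j)$. This series converges as required, the degrees being at most $2h+j$. The Gorenstein quotients have first moment zero. So Proposition \ref{lowgenus} shows that $L'$ is divisible by $x^2$ and that $L'_2=L_2/2$. Now apply Lemma \ref{derivative}.
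\end{proof}

\section{The size of the Gorenstein quotient}\label{seclarge}

In this section we prove the second main result.

\begin{thm}\label{size}
There are constants $c,C>0$ such that for $\A=R$ or $\RH$, all $g\geq2$ and all $n\geq0$ with $2g+n\geq12$,
$$\exp\Big(-\frac{Cg^2}{g+n}\Big)\leq\frac{\dim G^\bullet(\Mct_{g,n})}{\dim\A^\bullet(\Mct_{g,n})}\leq\exp\Big(-\frac{cg^2}{g+n}\Big).$$
\end{thm}

What is left is the range $n=O(g)$. We work with the series
$$U(x,z)=\sum\dim G(X_{h,n})\,x^h\frac{z^n}{n!},\qquad B(x,z)=\partial_zU=\sum\dim G(\Mct_{h,n+2})\,x^h\frac{z^n}{n!}.$$
Pullback along a forgetful map is injective on $\A$, so $U\preceq B$. We also have
\begin{equation}\label{crude}
n!/2^n\leq\dim G(X_{h,n})\leq\dim R(X_{h,n})\leq C_1^{h+n}\,n!\qquad(h\geq1)
\end{equation}
for a constant $C_1$. The upper bound holds because Proposition \ref{formula}, with $q=1$ and $J=J^R$, defines a function analytic at the origin. The lower bound follows by induction from the inequality $d_{n+1}\geq2d_n+\binom n2d_{n-1}$ for $d_n=\dim G(X_{h,n})$, which is part of Proposition \ref{keel}.

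\subsection{Strings of classes in the kernel}

By \cite[Theorem 1]{CLS} there is a nonzero homogeneous class $\alpha\in\RH(\Mct_6)$ in the kernel of the pairing. By \cite[Theorem 2]{CLS} the pairing on $\RH(\Mct_{h,1})$ is perfect for $h\leq5$. Hence $\alpha$ pulls back to zero under every gluing map.

A \emph{string} is a stable tree which is a path $c_0,v_1,c_1,\ldots,v_m,c_m$, $m\geq 1$, in which the vertices $c_i$ have genus $6$ and no markings. We call the $c_i$ \emph{beads} and the $v_i$ \emph{links}. A link may have any genus and any markings allowed by stability.

\begin{prop}\label{strings}
We have $\dim\RH(\Mct_{g,n})\geq\sum_T\prod_{v}\dim G(\Mct_v)$, where $T$ ranges over isomorphism classes of strings of type $(g,n)$ without automorphisms, and $v$ over the links of $T$.
\end{prop}

\begin{proof}
Let $G_T=\bigotimes_vG(\Mct_v)$. Define $i_T\colon G_T\to\RH(\Mct_{g,n})$ by lifting linearly to $\RH$ at each link, putting the pullback of $\alpha$ at each bead, and pushing forward. Choose a linear form $\beta$ on $\RH(\Mct_6)$ with $\beta(\alpha)=1$. Define $p_T\colon\RH(\Mct_{g,n})\to G_T$ by pulling back to the stratum, projecting to $G$ at each link, and at each bead pushing forward to $\Mct_6$ and applying $\beta$. We show that $p_Ti_T$ is a nonzero scalar, and that $p_{T'}i_T=0$ if $T'\neq T$ has no more beads than $T$. This makes $\bigoplus i_T$ injective.

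By \cite[Appendix A]{GP}, $p_{T'}i_T$ is a sum over trees $\Gamma$ with contractions to $T$ and $T'$, such that each edge of $\Gamma$ survives in at least one of them. Suppose that $\Gamma$ contributes. As $\alpha$ vanishes on the boundary, the preimage of each bead of $T$ contains a vertex of genus $6$, which we call a \emph{core}. By stability, the preimage is either the core alone, or the core attached as a leaf to a trivalent rational vertex carrying both half-edges of the bead.

The decoration of a core lies in the kernel of the pairing, so a core cannot map to a link of $T'$. Each bead of $T'$ receives at most one core. By our assumption on the number of beads it receives exactly one, and its preimage has the same description.

Now consider the subtree of $\Gamma$ spanned by the cores. Its branch points are exactly the rational vertices in the preimages of the beads. The preimage of a bead consists of its core, together with the neighbor of the core if the core is a leaf adjacent to a branch point. This description is the same for $T$ and $T'$. So the same edges survive in both, and $\Gamma=T=T'$.

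The one remaining term is multiplication by $\prod(-\psi-\psi')$ over the edges of $T$. Each edge has one end on a bead. The pushforward to $\Mct_6$ vanishes unless the $\psi$-class at that end is chosen every time, and then it is a nonzero multiple of $\alpha$.
\end{proof}

\subsection{The domain of convergence}

Strings are counted by powers of $x^6B$. To see that they outgrow $G$, we need to know that $B$ becomes infinite at the boundary of its domain of convergence.

\begin{lem}\label{open}
If $x>0$, $z\geq0$ and $B(x,z)<\infty$, then $U$ and $B$ converge at $(x+\varepsilon,z+\varepsilon)$ for some $\varepsilon>0$.
\end{lem}

\begin{proof}
It suffices to treat $U$. We give weight $x^hz^n/n!$ to a basis element of genus $h$ with markings $1,\ldots,n$, so that gluing multiplies generating functions.

We first estimate the contribution of one vertex. Let $\mathcal Y$ be a collection of bare markings and basis elements of groups $G(X_{h,N})$, of total weight $Y$. Consider the classes obtained from a decorated root vertex, with at most two further distinguished half-edges, by attaching members of $\mathcal Y$ at all its other half-edges. We claim that their span has weight at most $Ce^{CY}$, with $C$ uniform near $(x,z)$.

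Since $B(x,z)$ is finite we have $x<1$; choose $s$ with $x<s^2<1$. At a vertex of genus $h$ with $m$ half-edges besides the root, a nonzero monomial has degree $k\leq2h+m$. We may therefore overcount it with the factor $s^{k-2h-m}$. The sums over $h$, over $\kappa$-monomials, and over $\psi$-powers at the root and the distinguished half-edges now converge. What remains is a sum over multisets of pairs consisting of a member of $\mathcal Y$ and a $\psi$-exponent. These pairs have total weight $Y/(s(1-s))$. Only unmarked pairs can repeat, and each of these has weight at most $x/s<s$. So the sum is at most $\exp(Y/(s(1-s)^2))$, proving the claim.

Define the \emph{size} of a tree to be its genus plus its number of markings, not counting the root or distinguished legs. Fix $L$. Use subscripts to truncate series by size, and put $S=z+U_{\leq L}$. Call a vertex of a rooted tree \emph{large} if the subtree which it forms with its descendants has size greater than $L$.

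Let $V$ be the weight of the span of the trees whose only large vertex is the root vertex. Then $V\leq U_{>L}$ and $V\leq Ce^{CS}$.

A \emph{chain} is a tree with a distinguished leg, such that all branches leaving the path from the root to this leg have size at most $L$. Let $F$ be the weight of the span of those chains whose size exceeds $L$, but no longer does when the last vertex of the path is removed along with its branches. Then $F\leq B_{>L}$ and $F\leq(1+B_{\leq L})Ce^{CS}$. Any chain can be cut into such chains and a remainder of size at most $L$. So, if $F<1$, the span of all chains, including the empty one, has weight at most
$$W=(1+B_{\leq L})/(1-F).$$
Since $S$ and $B_{\leq L}$ are polynomials, the series $V$ and $F$ converge near $(x,z)$, and are continuous there.

In a tree of size greater than $L$, follow the large vertices from the root until reaching one with no large child or with at least two. In the second case all its children have smaller size than the original tree. If $Y_l$ is the part of $U$ with sizes in $(L,l]$, this gives $Y_L=0$ and
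$$Y_{l+1}\leq W\big(V+CY_l^2e^{C(S+Y_l)}\big).$$

Put $b=2+z+B(x,z)$, and choose $0<\eta\leq1$ with $4bC\eta e^{C(b+1)}\leq1$. Choose $L$ so that $U_{>L}<\eta/(4b)$ and $B_{>L}<1/2$ at $(x,z)$. By continuity, $S\leq b$, $F<1/2$, $W\leq2b$ and $V\leq\eta/(4b)$ at some point $(x+\varepsilon,z+\varepsilon)$. At that point $Y_l\leq\eta$ for all $l$, by induction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{size}]
By Theorem \ref{limit} there is a $\Lambda$ such that both bounds hold for $n\geq\Lambda g$. Let $n\leq\Lambda g$, so that $g^2/(g+n)$ has order $g$. The left inequality follows from \eqref{crude}. For the right inequality it suffices to treat $\RH$. We may assume that $g$ is large, since the ratio is less than $1$ in each of the finitely many other cases by \cite[Theorem 1]{CLS}.

Put $p=x^6B$. By Lemma \ref{open} and lower semicontinuity, $p$ is a continuous function from $\{x>0,z\geq0\}$ to $[0,\infty]$, analytic and strictly increasing in each variable where finite. By \eqref{crude}, $p(1,0)=p(x,2)=\infty$, and $p(x,0)\to0$ as $x\to0$. So the curve $p=1$ is the graph of a function $z(x)<2$ on an interval $(0,x_1]$, with $x_1<1$ and $z(x_1)=0$.

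On this curve the function $\vartheta=zp_z/(xp_x)$ vanishes at $x_1$. It is unbounded, because $d\log z/d\log x=-1/\vartheta$ and $z$ is bounded. Fix a compact arc on which $\vartheta$ takes every value in $[0,\Lambda]$. By Lemma \ref{open} and compactness, there is an $\varepsilon\in(0,1)$ such that $U(x+\varepsilon,z+\varepsilon)$ is bounded on the arc. Choose $(x,z)$ on the arc with $\vartheta=n/g$. Then
\begin{equation}\label{upper}
\dim G(\Mct_{g,n})\leq\dim G(X_{g,n})=O\big(n!\,(x+\varepsilon)^{-g}(z+\varepsilon)^{-n}\big).
\end{equation}

The terms of $p(x,z)=1$ define a probability distribution on pairs of exponents, with variances bounded along the arc. Fix a small $\eta>0$. Let $(g',n')$ be the sum of $m=\lfloor(1-\eta)g/(xp_x)\rfloor$ independent samples. Its mean is $(1-\eta)(g,n)+O(1)$, and the mean of $n'$ is at most $(1-\eta)n$. Markov's inequality gives $n'\leq n$ with probability at least $\eta$. Together with Chebyshev's inequality, this shows that for large $g$ the event
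$$(1-2\eta)g\leq g'\leq g-21,\qquad 0\leq n-n'\leq(\Lambda+1)\eta g$$
has probability at least $\eta/2$.

For such $(g',n')$, consider strings with $m+2$ links, of which the first is unmarked of genus $1$, and the last has genus $g-g'-19\geq2$ and $n-n'$ markings. They have no automorphisms, and different sequences of links give different strings. The $m$ middle links, each with one bead, are counted by the coefficient of $x^{g'}z^{n'}$ in $p^m$. The first link and the three other beads account for genus $19$. By Proposition \ref{strings} and \eqref{crude},
$$\frac{\dim\RH(\Mct_{g,n})}{n!}\geq\sum_{g',n'}2^{n'-n}\,[x^{g'}z^{n'}]\,p^m\geq\frac\eta2\,x^{-g}(z+\varepsilon)^{-n}\big(x^2(\varepsilon/2)^{\Lambda+1}\big)^{\eta g}.$$
Dividing by \eqref{upper}, we find that $\dim\RH/\dim G$ is at least a positive constant times
$$\Big((1+\varepsilon)\big(x^2(\varepsilon/2)^{\Lambda+1}\big)^{\eta}\Big)^g.$$
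Since $x$ is bounded below on the arc, the base exceeds $1+\varepsilon/2$ once $\eta$ is small enough. This finishes the proof.
\end{proof}

\begin{thebibliography}{CDF+26}

\bibitem[CDF+26]{Ten} S. Canning, L. Drakengren, J. Feusi, D. Holmes, A. Iribar L\'opez, D. Nesterov, D. Oprea, R. Pandharipande, J. Schmitt and Z. Sun (2026). Torelli loci, product cycles, and the homomorphism conjecture for $\mathcal A_g$. arXiv:2601.04353.

\bibitem[CLS26]{CLS} S. Canning, H. Larson and J. Schmitt (2026). The Gorenstein property and Pixton's conjecture for compact type moduli. arXiv:2607.02249.

\bibitem[CK26]{CK} J. Choi and Y.-H. Kiem (2026). Asymptotic distributions of the Betti and Hodge numbers of $\MM_{g,n}$. arXiv:2610.38161.

\bibitem[DM91]{DM} C. Deninger and J. Murre (1991). Motivic decomposition of abelian schemes and the Fourier transform. \emph{J. Reine Angew. Math.} \textbf{422}, 201--219.

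\bibitem[FP05]{FP} C. Faber and R. Pandharipande (2005). Relative maps and tautological classes. \emph{J. Eur. Math. Soc.} \textbf{7}, 13--49.

\bibitem[GP03]{GP} T. Graber and R. Pandharipande (2003). Constructions of nontautological classes on moduli spaces of curves. \emph{Michigan Math. J.} \textbf{51}, 93--109.

\bibitem[GV05]{GV} T. Graber and R. Vakil (2005). Relative virtual localization and vanishing of tautological classes on moduli spaces of curves. \emph{Duke Math. J.} \textbf{130}, 1--37.

\bibitem[GZ14]{GZ} S. Grushevsky and D. Zakharov (2014). The double ramification cycle and the theta divisor. \emph{Proc. Amer. Math. Soc.} \textbf{142}, 4053--4064.

\bibitem[Kee92]{Keel} S. Keel (1992). Intersection theory of moduli space of stable $n$-pointed curves of genus zero. \emph{Trans. Amer. Math. Soc.} \textbf{330}, 545--574.

\bibitem[Kes63]{Kes} H. Kesten (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} \textbf{4}, 960--969.

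\bibitem[Mad99]{Mad} N. Madras (1999). A pattern theorem for lattice clusters. \emph{Ann. Comb.} \textbf{3}, 357--384.

\bibitem[Pet16]{Pet} D. Petersen (2016). Tautological rings of spaces of pointed genus two curves of compact type. \emph{Compos. Math.} \textbf{152}, 1398--1420. arXiv:1310.7369.

\bibitem[PTY21]{PTY} D. Petersen, M. Tavakol and Q. Yin (2021). Tautological classes with twisted coefficients. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{54}, 1179--1236.

\bibitem[Rea10]{Rea} M. Readdy (2010). Enumerative and asymptotic analysis of a moduli space. arXiv:1009.4938.

\bibitem[Tav11]{Tav} M. Tavakol (2011). The tautological ring of $M_{1,n}^{ct}$. \emph{Ann. Inst. Fourier} \textbf{61}, 2751--2779.

\end{thebibliography}

\end{document}
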